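\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,tcolorbox,hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\eps}{\varepsilon}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\Bag}{\operatorname{Bag}}
\newcommand{\Top}{\operatorname{Top}}
\newcommand{\lev}{\operatorname{lev}}
\newcommand{\cP}{\mathcal P}
\newcommand{\cC}{\mathcal C}
\newcommand{\sS}{\mathsf S}

\title{All the Way to a Quarter:\\ Optimal Padded Decompositions of Minor-Free Graphs\\ at Every Radius}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Suppose that a graph is partitioned at random into clusters of diameter at most $\Delta$. How likely can every ball of radius $\gamma\Delta$ be to stay in one piece? For $K_r$-minor-free graphs, Conroy and Filtser achieved the optimal probability $r^{-O(\gamma)}$ for $\gamma$ below a small constant. At $\gamma=\frac14$ no positive guarantee is possible, even for trees.

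We determine the answer for all $r$ and all $\gamma<\frac14$. With $\lambda=\log_2\frac1{1-4\gamma}$, it is $(2+\frac r{1+\lambda})^{-\Theta(\lambda)}$, and one distribution attains it for all radii at once. Near $\frac14$ we also find the leading constant in the exponent: for fixed $\gamma$ and large $r$ the answer is $r^{-\lambda\pm O(1)}$. Likewise, for fixed $\eps$ the optimal sparsity of a sparse cover with padding $4+\eps$ is $r^{\log_2(1/\eps)\pm O(1)}$, for both weak and strong diameter.
\end{abstract}

\section{Introduction}
A \emph{padded decomposition} breaks a metric space at random into pieces of bounded diameter, giving each ball a good chance to avoid being cut. Such decompositions underlie flow-cut theorems, metric embeddings and extension theorems; see \cite{KPR93} and the references in \cite{CF25}. This paper asks how that chance depends on the radius of the ball.

Let $G=(V,E,w)$ be a weighted graph. The \emph{weak diameter} of $C\subseteq V$ is measured with the distances of $G$, and its \emph{strong diameter} with those of $G[C]$. Diameter means weak diameter by default. A partition is \emph{(strongly) $\Delta$-bounded} if all its clusters have (strong) diameter at most $\Delta$. The cluster of a vertex $z$ is $P(z)$.

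\begin{definition}[Padded Decomposition]
A random $\Delta$-bounded partition is a \emph{$(\beta,\delta,\Delta)$-padded decomposition} if $\Pr[B(z,\gamma\Delta)\subseteq P(z)]\ge e^{-\beta\gamma}$ for all $z\in V$ and $\gamma\in[0,\delta]$. A graph has a \emph{$(\beta,\delta)$-padded decomposition scheme} if it has such a decomposition for each $\Delta>0$.
\end{definition}

For $K_r$-minor-free graphs, Klein, Plotkin and Rao \cite{KPR93} obtained $\beta=O(r^3)$. This was reduced to $O(r^2)$ by Fakcharoenphol and Talwar \cite{FT03}, and to $O(r)$ by Abraham, Gavoille, Gupta, Neiman and Talwar \cite{AGGNT19}. Conroy and Filtser \cite{CF25} reached the optimal $\beta=O(\log r)$, with a range $\delta$ just below $\frac1{32}$.

The natural end of the range is $\frac14$, where subdivided stars become an obstruction \cite{CF25}. Much less was known there. For a single radius $\gamma=\frac14-\eps$, the partition covers of Filtser \cite{Fil25} give probability $\eps^{O(r)}$. Elkin and Shabat \cite{ES26} give probability $\eps/(r^{O(1)}\log n)$ on $n$-vertex graphs (this is stretch $2+\eps$ in their terminology). The first bound is exponentially small in $r$, and the second tends to zero as the graph grows.

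We extend the theorem of Conroy and Filtser to the whole range and prove a matching lower bound. Throughout, $r\ge3$, logarithms are in base $2$, hidden constants are absolute, and
\[
L=L(\lambda)=\log\Big(2+\frac r{1+\lambda}\Big).
\]

\begin{theorem}\label{thm:padded}
For every $K_r$-minor-free graph and every $\Delta>0$ there is a random $\Delta$-bounded partition with the following property. For every vertex $z$ and every $\gamma\in[0,\frac14)$, writing $\lambda=\log\frac1{1-4\gamma}$,
\[
\Pr[B(z,\gamma\Delta)\subseteq P(z)]\ \ge\ 2^{-\lambda L-O(\lambda\log(2L)+\gamma\log r)}.
\]
There is also a random strongly $\Delta$-bounded partition for which this holds with $\log r$ in place of $\gamma\log r$.
\end{theorem}

The displayed bound is $2^{-O(\lambda L)}$, and in particular it is at least $(1-4\gamma)^{O(\log r)}$. For small $\gamma$ this is the bound of \cite{CF25}, whose theorem we use for that part of the range.

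\begin{theorem}\label{thm:lower}
Let $\gamma\in(0,\frac14)$ and $\lambda=\log\frac1{1-4\gamma}$. There are a graph of treewidth at most $r-2$, hence $K_r$-minor-free, and a scale $\Delta$ such that for every random $\Delta$-bounded partition some vertex $z$ has
\[
\Pr[B(z,\gamma\Delta)\subseteq P(z)]\ \le\ \min\big\{2^{-\Omega(\lambda L)},\ 2^{-\lambda L+O(\lambda+\log r)}\big\}.
\]
For $\gamma\ge\frac14$, no positive probability can be guaranteed on all trees.
\end{theorem}

Thus the optimal probability is $2^{-\Theta(\lambda L)}$ for all $r$ and $\gamma$. It is $2^{-(1+o(1))\lambda L}$ whenever $\lambda$ and $r/\lambda$ tend to infinity. For fixed $\gamma$ and large $r$ it is $r^{-\lambda\pm O(1)}$, so that each halving of the gap between $\gamma$ and $\frac14$ costs one factor of $r$ on average. See Table~\ref{tab:padded}.

\begin{table}[t]\centering
\renewcommand{\arraystretch}{1.2}
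\begin{tabular}{|l|l|l|l|}\hline
\textbf{Radii}&\textbf{Padding probability}&\textbf{Diameter}&\textbf{Ref}\\\hline
all $\gamma\le c$&$2^{-O(\gamma r)}$&weak&\cite{AGGNT19}\\
all $\gamma\le c/r$&$2^{-O(\gamma r)}$&strong&\cite{Fil19}\\
all $\gamma\le c$&$r^{-O(\gamma)}$&weak&\cite{CF25}\\
$\gamma=\frac14-\eps$&$\eps^{O(r)}$&strong&\cite{Fil25}\\
$\gamma=\frac14-\eps$&$\eps/(r^{O(1)}\log n)$&strong&\cite{ES26}\\\hline\hline
all $\gamma<\frac14$&$2^{-\Theta(\lambda L)}$&weak&Theorems \ref{thm:padded}, \ref{thm:lower}\\
all $\gamma\in[c,\frac14)$&$2^{-\Theta(\lambda L)}$&strong&Theorems \ref{thm:padded}, \ref{thm:lower}\\
fixed $\gamma=\frac14-\eps$, large $r$&$r^{-\log(1/\eps)\pm O(1)}$&strong&Theorems \ref{thm:padded}, \ref{thm:lower}\\\hline
\end{tabular}
\caption{Padding probabilities for $K_r$-minor-free graphs; $c>0$ is a small constant.}
\label{tab:padded}
\end{table}

\subsection{Sparse Cover}
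The deterministic counterpart of a padded decomposition, due to Awerbuch and Peleg \cite{AP90}, lets clusters overlap.

\begin{definition}[Sparse Cover]
A \emph{(strong) $(\beta,s,\Delta)$-sparse cover} is a family of vertex sets of (strong) diameter at most $\Delta$ such that each ball of radius $\Delta/\beta$ lies in one of the sets, and each vertex lies in at most $s$ of them. We call $\beta$ the \emph{padding} and $s$ the \emph{sparsity}.
\end{definition}

For $K_r$-minor-free graphs, Filtser \cite{Fil25} constructed strong covers with padding $4+\eps$ and sparsity $O(1/\eps)^r$. Conroy and Filtser \cite{CF25} constructed weak covers with padding $8+\eps$ and sparsity $O(r^4/\eps^2)$. They asked whether polynomial sparsity is compatible with strong diameter and constant padding (their Question~2), and with padding $4+\eps$ (their Question~5). Both are possible together, and we find the degree of the polynomial up to an additive constant.

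\begin{theorem}\label{thm:cover}
Let $\eps\in(0,\frac12]$ and $\lambda=\log\frac1\eps$. For every $\Delta>0$, every $K_r$-minor-free graph has a strong $(4+\eps,s,\Delta)$-sparse cover with
\[
s\le 2^{\lambda L+O(\lambda\log(2L)+\log r)}.
\]
Conversely, for some graph of treewidth at most $r-2$ and some $\Delta$, every $(4+\eps,s,\Delta)$-sparse cover has $s\ge2^{\lambda\cdot\max\{1,L-2\}}$.
\end{theorem}

In particular, sparsity polynomial in both $r$ and $1/\eps$ is impossible. Theorem~\ref{thm:padded} does not follow from Theorem~\ref{thm:cover} by the reduction of \cite{CF25}, which turns a cover of padding $\beta$ into a decomposition of range only $\frac1{4\beta}$.

\subsection{Related Work and Additional Background}
\paragraph*{Cop decompositions.} The removal of shortest-path trees from a minor-free graph goes back to Andreae \cite{And86}. It was applied to padded decompositions in \cite{AGGNT19} and to generalized coloring numbers in \cite{HOQRS17}. Chang et al.\ \cite{CCLMST24} added deterministic buffers. Our decomposition belongs to this family, and its thickening step plays the role of their buffer.

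\paragraph*{Coloring numbers.} Assigning a ball to its first vertex in a suitable order is the idea behind the neighborhood covers of Grohe, Kreutzer and Siebertz \cite{GKS17}. Bourneuf and Pilipczuk \cite{BP24} gave a metric version, which recovers Filtser's bound for padding $4+\eps$. Grohe et al.\ \cite{GKRSS18} showed that the weak $k$-coloring number at treewidth $t$ can be $\binom{k+t}t$, and our lower bound is inspired by their construction. Covers of constant padding and polynomial sparsity for bounded treewidth are due to Filtser et al.\ \cite{FFIKLMZ24}. The recent preprint \cite{SC26} uses strong coloring numbers to obtain neighborhood covers of linear radius and polynomial multiplicity in classes of polynomial expansion.

\section{Technical Ideas}
\paragraph*{Tops of balls.} Scale so that the balls to be protected have radius $1$. A cop decomposition deletes the graph in rounds. A \emph{top} of a ball is a vertex of the ball that is deleted earliest. If we group balls whose tops are within distance $\eps$ of each other, we get clusters of diameter $4+O(\eps)$. The task is to count the essentially different tops of the balls through one vertex $v$. The usual bound counts all vertices that are earliest on some short path from $v$, and there can be $r^{\Omega(1/\eps)}$ of these.

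\paragraph*{Slack doubles.} A ball is more constrained than a path. Enlarge the balls slightly, so that each contains $B(v,\eps)$. If $p$ lies on a shortest path from $v$ to the center, the ball then contains $B(p,a)$, where $a=\eps+d(v,p)$ is the \emph{slack} at $p$. Suppose that the paths to two centers share $p$, and the second path goes on to a vertex earlier than the top of the first ball. It must leave $B(p,a)$ to do so, and its slack doubles. This can happen only about $\lambda=\log\frac1\eps$ times. With separators of size $r$, the count becomes roughly $\binom{r+\lambda}{\lambda}$. The lower bound builds a graph in which all these doublings occur.

\paragraph*{Linking the oldest paths.} The separators of a cop decomposition consist of up to $r^2$ shortest paths. Using them directly would square $r$ in this count. That would lose the leading constant, and for $\lambda$ close to $r$ it would lose the order of the exponent too. We therefore make each new tree touch the $r$ oldest paths of the current separator. Since $K_{r,r}$ is excluded, fewer than $r$ paths can remain in the separator for long. We also thicken the recent paths a little in every round, which ensures that they cost only one factor of $(r/\eps)^{O(1)}$ in total.

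\paragraph*{Disjoint clusters.} A ball may meet arbitrarily many groups. However, the balls that meet it and have an earlier top belong to few groups. Selecting groups at random and giving priority to earlier tops therefore yields disjoint clusters. Finally, we mix over $\eps=2^{-j}$ and perturb the boundaries to serve all radii at once.

\section{Preliminaries}
Graphs are finite and connected, with positive edge weights; edges of weight zero can be contracted beforehand. We write $d$ for the distance in $G$, $d_D$ for the distance in $G[D]$, and $B(v,\rho)$ for the closed ball in $G$. We use three known results.

\begin{lemma}\label{lem:known}
For every $\Delta>0$, a $K_r$-minor-free graph has
\begin{enumerate}
\item[(a)] an $(O(\log r),\delta_0,\Delta)$-padded decomposition, where $\delta_0>0$ is absolute \cite[Theorem 1]{CF25};
\item[(b)] an $(O(r),\Omega(1/r),\Delta)$-padded decomposition that is strongly $\Delta$-bounded \cite{Fil19};
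\item[(c)] a strong $(O(r),O(r^2),\Delta)$-sparse cover \cite[Theorem 1]{Fil25}.
\end{enumerate}
\end{lemma}

Fix an absolute constant $C_0\ge1$ such that (b) cuts a ball of any radius $\rho$ with probability at most $C_0r\rho/\Delta$, and (c) has padding at most $C_0r$.

The function $\lambda\mapsto\lambda L(\lambda)$ has derivative between $0$ and $L=O(\log r)$. In particular, $\lambda L=\Omega(\min\{1,\lambda\}\log r)$. We write $\sS(\lambda)$ for a quantity that is at most
\[
2^{\lambda L+O(\lambda\log(2L)+\log r)}.
\]
This notation absorbs a change of $\lambda$ by an additive constant, and a factor $(r2^\lambda)^{O(1)}$.

\section{Linked cop decomposition}
Fix a $K_r$-minor-free graph $G$ and a \emph{thickness} $\xi\in(0,\frac14]$. Put $R=2r^3$ and $\eta=\xi/(R+1)$.

The procedure below assigns the vertices to disjoint connected sets called \emph{limbs}, in rounds $\tau=1,2,\dots$. Let $U_\tau$ be the set of vertices that are unassigned when round $\tau$ begins. The components of $G[U_\tau]$ are the \emph{$\tau$-components}. For a $\tau$-component $D$, let $\Bag(D)$ be the set of limbs that have a neighbor in $D$ when round $\tau$ begins. A limb is \emph{old} in round $\tau$ if it was born before round $\tau-R$, and \emph{young} otherwise. Limbs are ordered by birth, with ties broken once and for all.

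\begin{tcolorbox}
\textsc{LinkedCop}$(G,\xi)$. In round $\tau$, do the following in every $\tau$-component $D$.
\begin{enumerate}
\item \emph{Select.} Select the $r$ oldest limbs of $\Bag(D)$, or all of them if there are fewer. For every supernode with a limb in $\Bag(D)$, also select one such limb.
\item \emph{Link.} Take a shortest-path tree of $G[D]$ from any root. Let $T_D$ consist of the root and, for each selected limb, the tree path to one neighbor of that limb. Split $T_D$ into vertex-disjoint descending paths, one per leaf. Each path is the \emph{spine} of a new limb $\Lambda$, with $\dom(\Lambda)=D$. The new limbs together form a \emph{supernode}.
\item \emph{Thicken.} Let $Y$ be the union of $T_D$ and the young limbs of $\Bag(D)$. Grow a shortest-path forest from $Y$ in $G[Y\cup D]$. Every vertex of $D$ at depth at most $\eta$ in this forest joins the limb of its root.
\end{enumerate}
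\end{tcolorbox}

Limbs and supernodes remain connected as they grow. Let $t(u)$ be the round in which $u$ is assigned, so that $U_\tau=\{u:t(u)\ge\tau\}$. If a path starts in a $\tau$-component $D$, its \emph{$\tau$-exit} is its first vertex outside $U_\tau$, if there is one. This vertex lies in a limb of $\Bag(D)$.

\begin{lemma}\label{lem:cop}
The following hold for every $\tau$-component $D$, every limb $\Lambda$ and every vertex $v$.
\begin{itemize}
\item \textnormal{[Domain.]} If $\Lambda$ is in $\Bag(D)$ or is born in $D$, then $D\cup\Lambda\subseteq\dom(\Lambda)$.
\item \textnormal{[Coordinates.]} There is a map $x:\Lambda\to\mathbb R$ such that for all $p,q\in\Lambda$,
\[d(p,q)-2\xi\le|x(p)-x(q)|\le d_{\dom(\Lambda)}(p,q)+2\xi.\]
\item \textnormal{[Few limbs.]} Fewer than $2r^2$ limbs are in $\Bag(D)$ or are born in $D$.
\item \textnormal{[Few old limbs.]} Fewer than $r$ limbs of $\Bag(D)$ are old in round $\tau$.
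\item \textnormal{[Few young exits.]} Let $P$ be a path of length at most $2$ starting at $v$. There are $O(r^6/\xi)$ rounds $\sigma\le t(v)$ such that $P$ has a $\sigma$-exit in a limb that is young in round $\sigma$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $D'\subseteq D$ be a $(\tau+1)$-component. An assigned neighbor of $D'$ is either outside $D$ or was assigned while $D$ was processed. Hence
\begin{equation}\label{eq:mono}
\text{every limb of $\Bag(D')$ is in $\Bag(D)$ or was born in $D$.}
\end{equation}
By induction, a limb appears only in bags of components contained in its domain, and it grows only into its domain. This proves [domain].

A limb is thickened in at most $R+1$ rounds. So each $p\in\Lambda$ is within distance $\xi$, inside $\Lambda$, of a spine vertex. Let $x(p)$ be the position of that vertex along the spine. The spine is a shortest path of $G[\dom(\Lambda)]$, and [coordinates] follows.

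Consider two supernodes with limbs in $\Bag(D)$. Both were born in components containing $D$, hence in different rounds. By \eqref{eq:mono}, the earlier one had a limb in the bag of the component where the later one was born, so they are adjacent. These supernodes and $D$ thus form a clique minor, and there are at most $r-2$ of them. Consequently at most $2r-2$ limbs are ever selected at once, and each supernode has at most $2r-2$ limbs. As $(r-1)(2r-2)<2r^2$, this proves [few limbs].

Suppose that $\Bag(D)$ has $r$ old limbs. For $\tau-R\le\sigma\le\tau$, let $D_\sigma\supseteq D$ be the $\sigma$-component, and let $\mathcal O_\sigma$ be the set of limbs of $\Bag(D_\sigma)$ born before round $\tau-R$. By \eqref{eq:mono} these sets form a decreasing chain. Their sizes are at least $r$ and less than $2r^2$, so some set occurs in $r$ different rounds. In those rounds the same $r$ oldest limbs are selected. These limbs and the $r$ trees $T_{D_\sigma}$ are disjoint and connected, and each tree is adjacent to each limb. They form a $K_{r,r}$ minor, and hence a $K_r$ minor. This proves [few old limbs].

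For the last property, note that the exit of $P$ moves towards $v$ as $\sigma$ grows. Let $q_1,q_2,\dots$ be the distinct exits in the rounds being counted, in chronological order. Each accounts for at most $R+1$ rounds. In a counted round with exit $q_i$, thickening assigns all vertices that precede $q_i$ on $P$ by distance at most $\eta$. The vertex $q_{i+2}$ precedes $q_i$, and it is still unassigned at the start of a later round, when $q_{i+1}$ is the exit. So $q_{i+2}$ precedes $q_i$ by more than $\eta$. There are therefore $O(1/\eta)$ exits and $O(R/\eta)=O(r^6/\xi)$ rounds.
\end{proof}

\section{From linked cop decomposition to few tops}
Fix $\eps\in(0,\frac12]$ and set
\begin{equation}\label{eq:param}
\lambda=\log\frac1\eps,\qquad \theta=\frac1{2L}\le\frac12,\qquad \xi=\frac{\theta\eps}{68\,C_0r}.
\end{equation}
Then $\sS(\lambda)$ absorbs factors $(r/\xi)^{O(1)}$. Run \textsc{LinkedCop}$(G,\xi)$. A \emph{top} of a nonempty vertex set is any of its vertices that minimizes $t$. Define
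\[
\Top(v)=\{m:\ m\text{ is a top of some ball }B(c,\rho)\text{ with }d(v,c)+\eps\le\rho\le2\}.
\]
The goal of this section is the following bound.

\begin{theorem}\label{thm:tops}
For every vertex $v$, the set $\Top(v)$ can be covered by $\sS(\lambda)$ balls of radius $17\xi$.
\end{theorem}

Section~\ref{sec:stops} gives two polynomial bounds that dispose of degenerate cases. Section~\ref{sec:count} proves a purely combinatorial lemma, and Section~\ref{sec:double} applies it.

\subsection{Stops and nearly concentric balls}\label{sec:stops}
Consider a walk whose last vertex $u$ has $t(u)\le\tau$. Its \emph{$\tau$-stop} is its first vertex outside $U_\tau$, or $u$ if there is no such vertex.

\begin{claim}\label{clm:stops}
Fix $v$ and $\tau$. The $\tau$-stops of all such walks that start at $v$ and have length at most $5$ can be covered by $O(r^2/\xi)$ sets of diameter at most $3\xi$.
\end{claim}
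\begin{proof}
If $v\notin U_\tau$, the only stop is $v$. Otherwise let $D$ be the $\tau$-component of $v$. Each stop lies in a limb $\Lambda$ that is in $\Bag(D)$ or is born in $D$, and there are fewer than $2r^2$ such limbs. Up to the stop, the walk stays in $D\cup\Lambda\subseteq\dom(\Lambda)$. Hence the coordinates of any two stops in $\Lambda$ differ by at most $10+2\xi$. Divide this range into intervals of length $\xi$. The stops belonging to one interval have diameter at most $3\xi$.
\end{proof}

\begin{claim}\label{clm:concentric}
Let $Z$ have diameter at most $3\xi$. The tops of all balls $B(z,\rho)$ with $z\in Z$ and $0\le\rho\le2$ can be covered by $O(r^2/\xi^2)$ sets of diameter at most $17\xi$.
\end{claim}
\begin{proof}
Fix $z_0\in Z$. For each integer $0\le n\le2/\xi$ we treat the radii $\rho\in[n\xi,(n+1)\xi)$ together. These balls lie in $B(z_0,(n+4)\xi)$. If $n<3$, that ball has diameter at most $12\xi$, and one set suffices.

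If $n\ge3$, the balls all contain $B^-=B(z_0,(n-3)\xi)$. Let $\tau$ be the minimum of $t$ on $B^-$. Each of their tops $m$ has $t(m)\le\tau$. The $\tau$-stop of a shortest path from $z_0$ to $m$ is either $m$ or a vertex outside $B^-$. In both cases it is within distance $7\xi$ of $m$. So the $7\xi$-neighborhoods of the sets in Claim~\ref{clm:stops} cover these tops.
\end{proof}

We apply Claim~\ref{clm:concentric} through the following fact.
\begin{equation}\label{eq:suffix}
\parbox{0.85\textwidth}{If $m$ is a top of $B(c,\rho)$ and $z$ lies on a shortest path from $c$ to $m$, then $m$ is a top of $B(z,d(z,m))$.}
\end{equation}
Indeed, the second ball contains $m$ and is contained in the first.

\subsection{A counting lemma}\label{sec:count}
\begin{lemma}\label{lem:count}
Suppose that each pair $1\le i<j\le N$ has a level $\lev(i,j)\in\{0,\dots,\kappa-1\}$ and a color $\chi(i,j)\in\{1,\dots,h\}$. Suppose that $\lev(i,j)$ is nondecreasing in $i$, and that for all $i<j<k$,
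\begin{equation}\label{eq:rule}
\chi(i,j)=\chi(i,k)\ \text{ and }\ \lev(i,j)\ge\lev(i,k)\quad\Longrightarrow\quad\lev(j,k)>\lev(i,k).
\end{equation}
Then $N\le2^\kappa\binom{h+\kappa}\kappa$.
\end{lemma}
\begin{proof}
A \emph{fan} of size $q\ge0$ is a sequence $j_0<\dots<j_q$ with
\[
\lev(j_0,j_1)\ge\dots\ge\lev(j_0,j_q)\qquad\text{and}\qquad\lev(j_0,j_s)=\lev(j_{s-1},j_s)\quad(1\le s\le q).
\]
If $\chi(j_0,j_s)=\chi(j_0,j_{s'})$ for some $1\le s<s'$, then \eqref{eq:rule} gives
\[
\lev(j_s,j_{s'})>\lev(j_0,j_{s'})=\lev(j_{s'-1},j_{s'}),
\]
contradicting monotonicity. So every fan has size at most $h$.

Let $f(\kappa,h)=2^\kappa\binom{h+\kappa}\kappa$. We prove the following for all $h\ge0$ by induction on $\kappa$: if the pairs in an interval $I$ have levels among $\kappa$ consecutive values, and $I$ contains no fan of size greater than $h$, then $|I|\le f(\kappa,h)$.

For $\kappa=0$ there are no pairs, and $|I|\le1$. For $\kappa\ge1$, rename the lowest of the values $0$. Let $j_0=\min I$. Let $j_s$ be the least index of $I$ after $j_{s-1}$ with $\lev(j_{s-1},j_s)=0$, for as long as one exists. By monotonicity the resulting sequence $j_0,\dots,j_q$ is a fan, so $q\le h$. Split $I$ into consecutive intervals $I_0,\dots,I_q$, where $I_s$ starts at $j_s$.

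For $i<j$ in $I_s$ we have $\lev(i,j)\ge\lev(j_s,j)\ge1$, so $I_s$ uses only $\kappa-1$ levels. For $i\in I_s$ and $s'\ge s+2$ we have $\lev(i,j_{s'})\le\lev(j_{s'-1},j_{s'})=0$. Therefore appending $j_{s+2},\dots,j_q$ to a fan in $I_s$ gives a fan. For $s<q$, fans in $I_s$ thus have size at most $h-(q-s-1)$. By induction,
\[
|I|\le f(\kappa-1,h)+\sum_{u=0}^{q-1}f(\kappa-1,h-u)\le2\sum_{u=0}^hf(\kappa-1,u)=f(\kappa,h).\qedhere
\]
\end{proof}

\subsection{Doubling the slack}\label{sec:double}
\begin{proof}[Proof of Theorem~\ref{thm:tops}]
Let $m_1,\dots,m_N\in\Top(v)$ have pairwise distances greater than $17\xi$. It suffices to show that $N\le\sS(\lambda)$. Let $m_i$ be a top of $B_i=B(c_i,\rho_i)$, where $d(v,c_i)+\eps\le\rho_i\le2$. Put $\tau_i=t(m_i)$, and order the indices so that $\tau_1\ge\tau_2\ge\cdots$. Let $P_i$ be a shortest path from $v$ to $c_i$. Then $P_i\subseteq B_i\subseteq U_{\tau_i}$.

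\paragraph*{Thinning.} At the cost of a factor $(r/\xi)^{O(1)}$ in $N$, we arrange that
\begin{equation}\label{eq:clean}
\text{for all $i<j$, the path $P_j$ has a $\tau_i$-exit, and its limb is old in round $\tau_i$.}
\end{equation}
Fix $i$, and suppose that $j>i$ and $P_j$ has no $\tau_i$-exit. Follow $P_j$ by a shortest path from $c_j$ to $m_j$. This walk has length at most $4$, and its $\tau_i$-stop lies on the second part. By Claim~\ref{clm:stops}, \eqref{eq:suffix} and Claim~\ref{clm:concentric}, all such $m_j$ lie in $O(r^4/\xi^3)$ sets of diameter at most $17\xi$. So there are $O(r^4/\xi^3)$ such indices $j$. Scan the indices in increasing order, and whenever $i$ survives, discard these $j$.

For surviving $i<j$, the path $P_j\subseteq U_{\tau_j}$ leaves $U_{\tau_i}$, so $\tau_j<\tau_i$. By [few young exits], for each $j$ there are therefore $O(r^6/\xi)$ surviving indices $i<j$ that violate \eqref{eq:clean}. Scan in decreasing order, and whenever $j$ survives, discard these $i$. Now \eqref{eq:clean} holds. Renumber the survivors.

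\paragraph*{Levels.} For $i<j$, let $p(i,j)$ be the $\tau_i$-exit of $P_j$, and define
\[
a(i,j)=\eps+d(v,p(i,j))\in[\eps,2],\qquad b=2-\theta,\qquad\lev(i,j)=\Big\lfloor\log_b\frac{a(i,j)}\eps\Big\rfloor.
\]
As $i$ grows, so does $U_{\tau_i}$. Hence $a(i,j)$ and $\lev(i,j)$ are nondecreasing in $i$. There are $\kappa=\lfloor\log_b(2/\eps)\rfloor+1$ possible levels.

Since $P_j$ is a shortest path, $d(c_j,p(i,j))\le\rho_j-a(i,j)$. So $B_j$ contains the ball of radius $a(i,j)$ around $p(i,j)$. For $i<j<k$, the vertex $p(j,k)$ is outside $U_{\tau_j}$, and hence outside $B_j$. Its distance from $p(i,k)$ is $a(j,k)-a(i,k)$. The triangle inequality gives
\begin{equation}\label{eq:double}
a(j,k)>a(i,k)+a(i,j)-d\big(p(i,j),p(i,k)\big).
\end{equation}

\paragraph*{Colors.} Fix $i$, and abbreviate $p_j=p(i,j)$ and $a_j=a(i,j)$. By \eqref{eq:clean} and [few old limbs], the vertices $p_j$ lie in fewer than $r$ limbs. Consider those in one limb $\Lambda$. Let $p_*$ be one with the least slack $a_*$, and put $x_j=x(p_j)-x(p_*)$.

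The path prefixes from $v$ to $p_j$ and to $p_*$ lie in $\dom(\Lambda)$. Since $2\xi\le\eps\le a_*$, [coordinates] gives
\[
|x_j|\le a_j+a_*\qquad\text{and}\qquad|x_j|\ge d(p_j,p_*)-2\xi\ge a_j-2a_*.
\]
Thus $e_j=|x_j|-a_j$ lies in $[-2a_*,a_*]$. Also let $\mu_j=a_j/(\eps b^{\lev(i,j)})\in[1,2)$. The color $\chi(i,j)$ records the limb $\Lambda$, the sign of $x_j$, and the two integers $\lfloor4e_j/(\theta a_*)\rfloor$ and $\lfloor4\mu_j/\theta\rfloor$. For each $i$ this uses at most $h=O(r/\theta^2)$ colors.

To verify \eqref{eq:rule}, let $i<j<k$ satisfy its hypothesis. Since $x_j$ and $x_k$ have the same sign, and $2\xi\le\theta\eps/4$,
\[
d(p_j,p_k)\le|a_j-a_k|+|e_j-e_k|+2\xi\le|a_j-a_k|+\tfrac\theta2a_k.
\]
If $\lev(i,j)>\lev(i,k)$ then $a_j>a_k$. If the levels are equal, then $|\mu_j-\mu_k|<\theta/4$ gives $a_j\ge(1-\theta/4)a_k$. In both cases
\[
a_j-|a_j-a_k|=\min\{a_k,2a_j-a_k\}\ge(1-\tfrac\theta2)a_k.
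\]
Substituting into \eqref{eq:double} gives $a(j,k)>(2-\theta)\,a(i,k)$. Hence $\lev(j,k)>\lev(i,k)$.

\paragraph*{The count.} By Lemma~\ref{lem:count}, at most $2^\kappa\binom{h+\kappa}\kappa\le(2e(1+h/\kappa))^\kappa$ indices survive. Since $1-\theta\le\log b\le1$ and $\theta=\frac1{2L}\le\frac12$,
\[
1+\lambda\le\kappa\le(1+\tfrac1L)(1+\lambda)+1.
\]
As $h=O(rL^2)$, we get $1+h/\kappa=O(L^22^L)$. The logarithm of the number of survivors is therefore at most
\[
\kappa\big(L+O(\log(2L))\big)\le\lambda L+O(\lambda\log(2L)+\log r).
\]
The factor lost in thinning is absorbed by $\sS(\lambda)$.
\end{proof}

\section{From few tops to sparse covers and padded decompositions}
\subsection{A single radius}
\begin{lemma}\label{lem:single}
Let $G$ be $K_r$-minor-free, $\eps\in(0,\frac12]$ and $\lambda=\log\frac1\eps$. There exist
\begin{enumerate}
\item[(a)] a family of sets of strong diameter at most $4+5\eps$, such that every unit ball lies in one of them and every vertex lies in at most $\sS(\lambda)$ of them;
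\item[(b)] a random family of pairwise disjoint sets of strong diameter at most $4+5\eps$, such that every unit ball lies in one of them with probability at least $1/\sS(\lambda)$.
\end{enumerate}
\end{lemma}

After rescaling and replacing $\eps$ by $\eps/5$, part (a) is the upper bound of Theorem~\ref{thm:cover}.

Keep the parameters \eqref{eq:param}. For each vertex $c$, fix a top $m(c)$ of $B(c,1+2\eps)$ and a shortest path $Q_c$ from $c$ to $m(c)$. Let $K(c)=B(c,1)\cup Q_c$. Inside $G[K(c)]$, every vertex is within distance $2$ of $c$ and within distance $2+2\eps\le3$ of $m(c)$.

\begin{claim}\label{clm:rivals}
Let $v$ and $c$ be vertices, and let $Z$ have diameter at most $3\xi$. Each of the following sets can be covered by $\sS(\lambda)$ balls of radius $17\xi$:
\begin{enumerate}
\item[(i)] $\{m(c'):d(v,c')\le1+\eps\}$;
\item[(ii)] $\{m(c'):K(c')\cap Z\ne\emptyset\}$;
\item[(iii)] $\{m(c'):K(c')\cap K(c)\ne\emptyset\text{ and }t(m(c'))\le t(m(c))\}$.
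\end{enumerate}
\end{claim}
\begin{proof}
The first set is contained in $\Top(v)$, so Theorem~\ref{thm:tops} applies.

For (ii), the vertices $c'$ for which $B(c',1)$ meets $Z$ are handled by (i) with any fixed $v\in Z$, as $3\xi\le\eps$. Those for which $Q_{c'}$ meets $Z$ are handled by \eqref{eq:suffix} and Claim~\ref{clm:concentric}.

For (iii), let $\tau=t(m(c))$. Walk inside $K(c)$ from $c$ to a vertex of $K(c')$, and then inside $K(c')$ to $m(c')$, with total length at most $5$. Since $K(c)\subseteq U_\tau$, the $\tau$-stop of this walk lies in $K(c')$. So $K(c')$ meets one of the $O(r^2/\xi)$ sets that Claim~\ref{clm:stops} gives for $c$ and $\tau$. Apply (ii) to each of them.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:single}]
In both parts we start from sets of strong diameter at most $\eps$, called \emph{anchors}, and give each vertex $c$ an anchor $A(c)\ni m(c)$. A cluster is the union of an anchor $A$ with some of the sets $K(c)$ for which $A(c)=A$. Its strong diameter is at most $2(2+2\eps)+\eps=4+5\eps$.

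Call $c$ \emph{anchored} if $B(m(c),17\xi)\subseteq A(c)$. If $c$ is anchored and $m(c)$ lies in one of the covering balls of Claim~\ref{clm:rivals}, then $A(c)$ contains the center of that ball.

\paragraph*{Part (a).} Let the anchors be the cover of Lemma~\ref{lem:known}(c) at scale $\eps$. Since $17\xi\le\eps/(C_0r)$, we can choose $A(c)$ so that every $c$ is anchored. The cluster of $A$ is $A\cup\bigcup_{A(c)=A}K(c)$. Every unit ball lies in a cluster. If a vertex $v$ lies in the cluster of $A$, then $A$ contains either $v$ or the center of one of the balls of Claim~\ref{clm:rivals}(ii) for $Z=\{v\}$. Each vertex lies in $O(r^2)$ anchors, so $v$ lies in at most $\sS(\lambda)$ clusters.

\paragraph*{Part (b).} Let the anchors be the clusters of the random partition of Lemma~\ref{lem:known}(b) at scale $\eps$. Call $c$ \emph{eligible} if it is anchored and at most $8C_0r/\eps$ edges of $Q_c$ join different anchors. The first condition fails with probability at most $17C_0r\xi/\eps\le\frac14$. The expected number of edges in the second condition is at most $2C_0r/\eps$. By Markov's inequality, $c$ is eligible with probability at least $\frac12$.

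Condition on the anchors. For eligible $c$, let $\Gamma(c)$ consist of the following anchors:
\begin{enumerate}
\item those that meet $Q_c$;
\item $A(c')$, for every eligible $c'$ such that $B(c',1)$ meets $A(c)$;
\item $A(c')$, for every eligible $c'$ such that $K(c')$ meets $K(c)$ and $t(m(c'))\le t(m(c))$.
\end{enumerate}
There are $O(r/\eps)$ anchors of the first kind. Since anchors are disjoint, Claim~\ref{clm:rivals}(i) with $v=m(c)$ bounds the second kind, and Claim~\ref{clm:rivals}(iii) bounds the third. So $|\Gamma(c)|\le M$ for a fixed $M=\sS(\lambda)$.

Activate each anchor independently with probability $\frac1{2M}$. An eligible vertex $c$ \emph{succeeds} if $A(c)$ is active and no other anchor of $\Gamma(c)$ is active. Overall, every vertex succeeds with probability at least $\frac12\cdot\frac1{2M}\cdot\frac12$. For each anchor $A$ of a successful vertex, output the union of $A$ and the sets $K(c)$ over successful $c$ with $A(c)=A$.

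It remains to check disjointness. Let $c$ and $c'$ succeed, with $A(c)\ne A(c')$. Both anchors are active, so $A(c')\notin\Gamma(c)$ and $A(c)\notin\Gamma(c')$. Items 1 and 2 show that $K(c)\cap A(c')$ and $K(c')\cap A(c)$ are empty. Item 3, applied to whichever vertex has the larger value of $t(m(\cdot))$, shows that $K(c)\cap K(c')$ is empty.
\end{proof}

The activation step is the standard random selection that bounds a fractional chromatic number by a directed local chromatic number; see \cite{ST15}.

\subsection{All radii at once}
\begin{proof}[Proof of Theorem~\ref{thm:padded}]
We may assume that the diameter of $G$ exceeds $\Delta$. For $j\ge1$, apply Lemma~\ref{lem:single}(b) with $\eps=2^{-j-1}$ and rescale. This gives a random family $\cC_j$ of disjoint sets of strong diameter at most $\Delta$. Each ball of radius $(1-2^{-j})\Delta/4$ lies in a set of $\cC_j$ with probability at least $1/\sS(j)$.

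\paragraph*{Construction.} Choose $J\ge1$ with $\Pr[J=j]=3\cdot4^{-j}$. Sample $\cC_J$, and choose $\sigma$ uniformly in $[0,2^{-J}\Delta/4]$. Shrink each $C\in\cC_J$ to
\[
C^\sigma=\{u:d(u,V\setminus C)>\sigma\}.
\]
Independently, sample a partition $\cP_0$ from Lemma~\ref{lem:known}(a). The partition $\cP$ consists of the nonempty sets $C^\sigma$ and the restriction of $\cP_0$ to the remaining vertices. It is $\Delta$-bounded.

\paragraph*{Large balls.} Let $B=B(z,\gamma\Delta)$ and $j=\lceil\lambda\rceil+1$, so that $4\gamma\le1-2\cdot2^{-j}$. If $J=j$ and $B(z,(1-2^{-j})\Delta/4)\subseteq C\in\cC_j$, then $B\subseteq C^\sigma$. This happens with probability at least $3\cdot4^{-j}/\sS(j)\ge1/\sS(\lambda)$.

This proves the first assertion for $\gamma\ge\gamma_0:=\min\{\delta_0,\frac1{100}\}$, because then $\log r=O(\gamma\log r)$. It also proves the second assertion for every $\gamma$: complete $\cC_J$ to a partition with singletons.

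\paragraph*{Small balls.} Let $\gamma<\gamma_0$, and condition on $J$ and $\cC_J$. As in \cite{CF25}, we use the distance to the boundary. The function $g(u)=\max_{C\in\cC_J}d(u,V\setminus C)$, taken to be $0$ if $\cC_J$ is empty, is $1$-Lipschitz.

Suppose that some $C^\sigma$ contains a vertex $u\in B$ but not all of $B$. The sets of $\cC_J$ are disjoint, so $g(u)=d(u,V\setminus C)$, and $\sigma<g(u)\le\sigma+2\gamma\Delta$. Hence $\sigma\in[g(z)-3\gamma\Delta,\,g(z)+\gamma\Delta]$. This has probability at most $16\cdot2^J\gamma$, whose average over $J$ is $48\gamma$.

If no $C^\sigma$ splits $B$ and $\cP_0$ does not cut $B$, then $B\subseteq P(z)$. By independence, this has probability at least $(1-48\gamma)\,2^{-O(\gamma\log r)}=2^{-O(\gamma\log r)}$.
\end{proof}

\section{Lower bounds}
\subsection{Radii close to a quarter}
We start from a tree in which $N$ unit balls share a vertex. We then replicate parts of the tree until these balls are forced into different clusters.

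An \emph{$(N,\omega,\eps)$-gadget} is a weighted tree $F$ with a linear order on its vertices, prefixes $D_1\subseteq\dots\subseteq D_N$ of that order, a vertex $v$, and vertices $c_i\in D_i$ and $y_i\notin D_i$ for $1\le i\le N$, such that:
\begin{itemize}
\item \textnormal{[Width.]} Every prefix of the order has at most $\omega$ neighbors outside it.
\item \textnormal{[Overlap.]} $d_F(c_i,v)\le1$ and $d_F(c_i,y_i)\le1$ for all $i$.
\item \textnormal{[Detour.]} For $i<j$, every walk from $c_i$ to $c_j$ that leaves $D_j$ is longer than $2+\eps$.
\end{itemize}

\begin{lemma}\label{lem:blowup}
Given an $(N,\omega,\eps)$-gadget $F$, there is a graph of treewidth at most $\omega$, with at most $2|V(F)|(4N^2)^N$ vertices, in which the following hold. Every $(4+\eps,s,4+\eps)$-sparse cover has $s\ge N$. For every random $(4+\eps)$-bounded partition, some unit ball lies in a single cluster with probability at most $\frac5{4N}$.
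\end{lemma}
\begin{proof}
Let $M=4N^2$, and for $u\in V(F)$ let $I(u)=\{i:u\in D_i\}$. Take a copy of $F$ for every string $\alpha\in\{1,\dots,M\}^N$, and write $u^\alpha$ for its copy of $u$. Identify $u^\alpha$ with $u^{\alpha'}$ whenever $\alpha$ and $\alpha'$ agree on $I(u)$. Finally, attach a new leaf to every vertex by an edge of length $1$. Call the result $G$.

\paragraph*{Treewidth.} List the new leaves first, and then the copies of the vertices of $F$ in the order of $F$. Consider a path from $u^\alpha$ to a later vertex, all of whose inner vertices are earlier than $u^\alpha$. The sets $I(\cdot)$ decrease along the order, so the coordinates in $I(u)$ stay fixed until the last step. The path therefore ends at $z^\alpha$ for some $z$ that comes after $u$ and is adjacent to the prefix ending at $u$. There are at most $\omega$ such vertices. So the list is an elimination order of width at most $\omega$.

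\paragraph*{Twins.} Let $B_i^\alpha$ be the unit ball of $G$ around $c_i^\alpha$. It contains $v^\alpha$, $y_i^\alpha$ and the leaf attached to $c_i^\alpha$. An \emph{$i$-line} is a set of $M$ strings that differ only in coordinate $i$. Since $y_i\notin D_i$, the balls $B_i^\alpha$ along an $i$-line all share one copy of $y_i$. We claim:
\begin{equation}\label{eq:twins}
\text{if $i<j$ and $\alpha\ne\alpha'$ lie on one $j$-line, then $B_i^\alpha\cup B_j^{\alpha'}$ has diameter more than $4+\eps$.}
\end{equation}
Indeed, coordinate $j$ is constant along any path through copies of $D_j$. A path from $c_i^\alpha$ to $c_j^{\alpha'}$ therefore projects to a walk in $F$ that leaves $D_j$. By [detour] it is longer than $2+\eps$, and the two attached leaves add $2$.

\paragraph*{Partitions.} Fix a $(4+\eps)$-bounded partition. Call $(\alpha,i)$ \emph{padded} if $B_i^\alpha$ lies in one cluster. Call it \emph{twinned} if, in addition, $(\alpha',i)$ is padded for another string $\alpha'$ on its $i$-line. Suppose that $(\alpha,i)$ and $(\alpha,j)$ are both twinned, with $i<j$. Then $B_i^\alpha$, $B_j^\alpha$ and a twin $B_j^{\alpha'}$ lie in the same cluster, contradicting \eqref{eq:twins}.

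So each $\alpha$ has at most one twinned index. Each $i$-line has at most one string for which $i$ is padded but not twinned. The fraction of padded pairs is therefore at most $\frac1N+\frac1M\le\frac5{4N}$. Averaging over the random partition proves the assertion.

\paragraph*{Covers.} Suppose that $s<N$, and choose a cluster $C(\alpha,i)\supseteq B_i^\alpha$ for each pair. Now call $(\alpha,i)$ twinned if another string on its $i$-line chooses the same cluster for index $i$. The clusters chosen for index $i$ along an $i$-line share a vertex. Hence fewer than $N$ of the $M$ pairs on that line are not twinned. Since $N^2/M<1$, some $\alpha$ is twinned for every $i$. By \eqref{eq:twins}, its clusters $C(\alpha,1),\dots,C(\alpha,N)$ are distinct. They all contain $v^\alpha$, contradicting $s<N$.
\end{proof}

\begin{lemma}\label{lem:gadget}
Let $\eps\in(0,\frac12]$ and $k=\lfloor\log\frac1\eps\rfloor+1$. There are a $(\lceil1/\eps\rceil,1,\eps)$-gadget and, for every $\omega\ge1$, a $\big(\binom{\omega-1+k}k,\omega,\eps\big)$-gadget.
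\end{lemma}
\begin{proof}
The first gadget is a path on the real line, ordered from left to right. With $N=\lceil1/\eps\rceil$, its vertices are $c_i=\frac{i-1}{N-1}$ and $y_i=1+c_i$. Let $v=0$, and let $D_i$ be the set of vertices strictly to the left of $y_i$. A walk as in [detour] has length at least $2+\frac1{N-1}>2+\eps$.

For the second gadget, put $\zeta=1/(2^k-1)$, so that $2\zeta>\eps$. Take the rooted tree whose nodes at depth $q\le k$ are the sequences $(n_1,\dots,n_q)$ of nonnegative integers with sum at most $\omega-1$. The parent of a node is obtained by deleting its last entry, and $v$ is the root. Edges from depth $q$ to depth $q+1$ have length $2^q\zeta$. A node at depth $q$ is then at distance $(2^q-1)\zeta$ from $v$. The vertices $c_i$ are the $\binom{\omega-1+k}k$ nodes at depth $k$, all at distance $1$ from $v$. Give each $c_i$ a child $y_i$ at distance $1$.

Order the tree by depth-first preorder, visiting children in decreasing order of their last entry. Number the $c_i$ in this order, and let $D_i$ be the prefix ending at $c_i$. Consider the prefix ending at $(n_1,\dots,n_q)$. Its outside neighbors are the $\sum n_i$ later siblings of this node and its ancestors, and at most $\omega-\sum n_i$ children of this node. The prefix ending at $y_i$ has fewer outside neighbors than $D_i$. This proves [width].

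Let $i<j$. A walk from $c_i$ to $c_j$ that leaves $D_j$ visits an outside neighbor $z$ of $D_j$. If $z=y_j$, its length is at least $d_F(c_i,c_j)+2\ge2+2\zeta$. Otherwise $z$ is a child of a node at some depth $q<k$, and is an ancestor of neither $c_i$ nor $c_j$. The distance from $z$ to each of them is then at least $2^q\zeta+1-(2^q-1)\zeta=1+\zeta$. In both cases the walk is longer than $2+\eps$.
\end{proof}

Put $\lambda_0=\log\frac1\eps$, so that $\lambda_0<k\le1+\lambda_0$ and $k\ge2$. For $\omega=r-2$,
\[
\binom{r-3+k}k\ge\Big(1+\frac{r-3}k\Big)^k\ge\Big(\frac{2+r/k}4\Big)^k\ge2^{k(L(\lambda_0)-2)}.
\]
The larger of the two gadgets therefore has
\begin{equation}\label{eq:N}
N\ge2^{\lambda_0\max\{1,\,L(\lambda_0)-2\}}\ge2.
\end{equation}
With Lemma~\ref{lem:blowup}, this completes the proof of Theorem~\ref{thm:cover}.

\subsection{The whole range}
\begin{proof}[Proof of Theorem~\ref{thm:lower}]
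Suppose first that $\frac29\le\gamma<\frac14$. Write $\gamma=\frac1{4+\eps}$, so that $\eps\le\frac12$, and take $\Delta=4+\eps$. Then $\lambda=\lambda_0+\log(4+\eps)$. It follows that $\max\{\lambda-3,\lambda/4\}\le\lambda_0\le\lambda$ and $L(\lambda_0)\ge L(\lambda)$. By \eqref{eq:N}, the probability $\frac5{4N}$ in Lemma~\ref{lem:blowup} satisfies both claimed bounds.

For $\gamma\ge\frac14$, take $\Delta=1/\gamma\le4$, use the first gadget, and let $\eps\to0$.

For $\gamma<\frac29$ we have $\lambda L=\Theta(\gamma\log r)$, so it suffices to prove the bound $r^{-\Omega(\gamma)}$. This is a standard girth argument, which we include to cover all radii.

If $r\le4$, take an unweighted path with $\lfloor\Delta\rfloor+1$ edges, where $\Delta=1/\gamma$. Every $\Delta$-bounded partition cuts an edge. So some edge, and hence some unit ball, is cut with probability at least $\gamma/2$.

If $r\ge5$, take a connected unweighted cubic graph $H$ with fewer than $r$ vertices and girth $g=\Omega(\log r)$ \cite{ES63}. Let $\Delta=g/4$ and $\rho=\gamma\Delta$. Since $2\Delta+1<g$, every vertex set of diameter at most $\Delta$ induces a forest.

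Suppose that $\rho\ge1$. For a cluster $C$, let $C_i=\{u:B(u,i)\subseteq C\}$. At least $\frac32|C_{i+1}|$ edges are incident with $C_{i+1}$, and all of them lie in the forest $H[C_i]$. So $|C_{i+1}|\le\frac23|C_i|$. Hence at most a $(2/3)^{\lfloor\rho\rfloor}$ fraction of the balls of radius $\rho$ are uncut.

Suppose that $\rho<1$. Subdivide each edge into $q=\lceil1/\rho\rceil$ edges of length $1/q$, which does not increase the treewidth. The original edges that remain entirely uncut form a forest, so at least a third of the original edges are cut somewhere. Some short edge, and hence some ball of radius $\rho$, is cut with probability at least $\frac1{3q}\ge\frac\rho6$.

In both cases some ball is uncut with probability at most $2^{-\Omega(\rho)}=r^{-\Omega(\gamma)}$.
\end{proof}

\section{Applications}
\begin{enumerate}
\item \textbf{Padding parameter versus range.} Let $\eps\in(0,\frac18]$. The least $\beta$ for which all $K_r$-minor-free graphs have a $(\beta,\frac14-\eps)$-padded decomposition scheme is
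\[
\Theta\Big(\log\frac1\eps\cdot\log\Big(2+\frac r{\log(1/\eps)}\Big)\Big).
\]
Indeed, by Theorems~\ref{thm:padded} and~\ref{thm:lower} it is, up to constants, the supremum of $\lambda L/\gamma$ over $\gamma\le\frac14-\eps$. This ratio is $\Theta(\log r)$ for $\gamma\le\frac18$, and $\lambda L$ is nondecreasing.

\item \textbf{Keeping distant pairs together.} Subdivide edges so that every pair of original vertices has a midpoint; this creates no $K_r$ minor. Apply Theorem~\ref{thm:padded} and restrict the partition to the original vertices. Every pair with $d(u,v)<\Delta/2$ then shares a cluster with probability at least $(1-2d(u,v)/\Delta)^{O(\log r)}$.

\item \textbf{Bounds that depend on $n$.} The probability in \cite{ES26} is polynomial in $\eps/r$, at the price of a factor $\log n$. For no constant $c>0$ can this factor be reduced to $(\log n)^{1-c}$. To see this, use the second gadget with $r=k^2$ and $\eps=2^{1-k}$, and let $k\to\infty$. Then $N=2^{\Omega(k\log k)}$, so $(r/\eps)^{O(1)}=N^{o(1)}$. The graph of Lemma~\ref{lem:blowup} has $\log n=O(N\log N)$ and allows only probability $O(1/N)$.
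\end{enumerate}

\section{Concluding Remarks}
\paragraph*{Running Time.} \textsc{LinkedCop} takes at most $|V|$ rounds, each consisting of shortest-path computations. Given the objects of Lemma~\ref{lem:known}, all remaining steps also take polynomial time. The bound $\sS(\lambda)$ enters the algorithm only through the activation probability.

\paragraph*{Open Questions.} The following are not settled here.
\begin{enumerate}
\item Lower-order terms. Near $\frac14$ our bounds differ by a factor $r^{O(1)}(2L)^{O(\lambda)}$. Is the optimal probability $1/\binom{r+\lceil\lambda\rceil}{r}$ up to a factor $(r2^\lambda)^{O(1)}$? For fixed $\gamma$, what is the exact exponent of $r$?
\item Strong diameter at small radii. Our strongly bounded partition has an exponent of optimal order when $\gamma=\Omega(1)$. As $\gamma\to0$, our optimal bound is only for weak diameter.
\item Partition covers. Sampling gives $\sS(\lambda)\log n$ strongly bounded partitions such that every ball of radius $\gamma\Delta$ is uncut in one of them. Can the factor $\log n$ be removed, as it can for general covers?
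\end{enumerate}

\end{document}
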